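\documentclass[oneside,english]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\acc}{\mathtt{acc}}
\newcommand{\rej}{\mathtt{rej}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}

\title{The periodic domino problem on hyperbolic groups}
\author{Claude}
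\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a finite set of tiles admits a tiling of the hyperbolic plane with cocompact symmetry group. More generally, on a residually finite hyperbolic group the existence of a finite orbit in a subshift of finite type is decidable if and only if the group is virtually free. The same dichotomy holds, on all hyperbolic groups, for the existence of an invariant probability measure. The proof runs a computation on a hierarchy of nested convex curves, packs these hierarchies in the group with a density that does not depend on their size, and forces them to appear by means of a bounded flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group. A $G$-subshift of finite type (SFT) is the set of colorings of $G$ that obey a finite list of local rules, and a coloring is \define{periodic} if its orbit is finite. The \define{domino problem} of $G$ is to decide from the rules whether an SFT is nonempty. The \define{periodic domino problem} is to decide whether it contains a periodic coloring. Between the two lies what we call the \define{measure domino problem}, which is to decide whether the SFT carries an invariant Borel probability measure. When $G$ is the fundamental group of a closed surface, the periodic problem asks whether a set of tiles can tile some finite cover of that surface.

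On $\ZZ^2$ the domino problem is undecidable by Berger's theorem~\cite{Berger}, and by amenability it coincides with the measure problem. Gurevich and Koryakov~\cite{GK} proved in 1972 that the periodic problem is undecidable too. In fact they showed that no algorithm separates the empty SFTs from those with a periodic point. On free groups all three problems are decidable, the last two by linear programming (see~\cite{Bowen,Piantadosi}).

In negative curvature the domino problem is by now well understood. It is undecidable in the hyperbolic plane $\HH$ by work of Kari~\cite{Kari} and Margenstern~\cite{Mar08}, on surface groups by work of Aubrun, Barbieri and Moutot~\cite{ABM}, and on every hyperbolic group that is not virtually free by work of Bartholdi~\cite{Bartholdi}. Recently Barbieri, Carrasco-Vargas and Toussaint~\cite{BCT} showed that SFTs on cocompact Fuchsian groups realize every $\Pi_1^0$ Medvedev degree.

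These results give no information on the other two problems. Each configuration of the SFTs in~\cite{ABM,Bartholdi,BCT} singles out a point at infinity, so those SFTs never have an invariant measure, let alone a finite orbit. The periodic problem is posed for general geometries in~\cite{GS}, and as far as we know it has remained open for $\HH$ and for every hyperbolic surface group. Margenstern~\cite{Mar09} settled a different question with the same name, in which a tiling counts as periodic if it is invariant under one nontrivial translation. Our main result is the following.

\begin{thmx}\label{thm:A}
Let $G$ be a word-hyperbolic group.
\begin{enumerate}
\item The measure domino problem of $G$ is decidable if and only if $G$ is virtually free.
\item If $G$ is residually finite, then the periodic domino problem of $G$ is decidable if and only if $G$ is virtually free.
\end{enumerate}
\end{thmx}

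Some hypothesis on finite quotients is needed in (2), see Remark~\ref{rem:RF}. For the hyperbolic plane we obtain the full analogue of the theorem of Gurevich and Koryakov.

\begin{thmx}\label{thm:B}
Let $G$ be a cocompact Fuchsian group. The empty $G$-SFTs and the $G$-SFTs with a periodic point are recursively inseparable.
\end{thmx}

In particular, it is undecidable whether a finite set of decorated octagons tiles a closed hyperbolic surface (Corollary~\ref{cor:tiles}).

Theorem~\ref{thm:A} comes from a statement in which $G$ need not be hyperbolic. Fix a maximal $1$-separated set $\Lambda\subset\HH$. Following~\cite{BST}, a \define{regular map} from $\HH$ to $G$ is a Lipschitz map $\Lambda\to G$ whose fibers have bounded cardinality. Such a map exists if $G$ contains a hyperbolic surface group, or if $\HH$ embeds quasi-isometrically in $G$.

\begin{thmx}\label{thm:C}
Let $G$ be a finitely generated nonamenable group that admits a regular map from $\HH$. From a Turing machine $M$ with empty input one can compute a $G$-SFT $X_M$ with the following properties.
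\begin{enumerate}
\item If $M$ accepts, then $X_M$ has an invariant measure. Moreover, there is a finite set $F\subset G\setminus\{1\}$ such that every finite index normal subgroup disjoint from $F$ fixes a point of $X_M$.
\item If $M$ runs forever, then $X_M$ has an invariant measure and no periodic point.
\item If $M$ rejects, then $X_M$ has no invariant measure.
\end{enumerate}
\end{thmx}

Our starting point is the method of~\cite{BCT}. There the computation does not take place on the group. It takes place on an auxiliary graph made of rows, each a $k$-fold contraction of the row beneath it, on which local rules enforce a hierarchy and spread information along entire rows. That graph is then drawn inside the group by a second set of local rules, as in~\cite{Cohen,BB}. We keep this scheme, but not the Robinson tiling of~\cite{BCT}, since the graphs that carry it have no finite quotients. Our graphs, which we call \define{towers}, have a base row. Their rows may close up into cycles, and they may end at the top if the machine accepts. As in Kari's construction~\cite{Kari}, passing from one row to the next multiplies a number by a rational. Towers are studied in Section~\ref{sec:towers}.

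Two difficulties arise, both because the local rules must be fixed before the running time of the machine is known. The first is to fit arbitrarily large towers in $G$, with bounded overlap and with density bounded below. The greedy argument for disjoint translates only guarantees a density that tends to zero, while independent random translates overlap without bound. We show that a tower can be drawn on any suitably nested family of convex subsets of $\HH$. This lets us place large discs at random and then shrink each of them to a convex region that avoids the others and keeps a definite part of its perimeter. This is done in Section~\ref{sec:packing}.

The second difficulty is to force towers to appear at all, as our packings leave arbitrarily large gaps. We ask for a bounded flow whose divergence is positive away from the base rows. Without sinks this is the aperiodic system of Block and Weinberger~\cite{BW}. In Section~\ref{sec:flows} we prove that such a flow exists, also on finite quotients, with a bound that depends only on the density of the sinks. The proof uses the spectral gap of Bernoulli shifts, as in~\cite{LN}, and combines concentration with the Lov\'asz local lemma, as in~\cite{Bernshteyn}.

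The pieces are assembled in Section~\ref{sec:SFT}, where we prove Theorems~\ref{thm:C} and~\ref{thm:A}. These proofs use no earlier undecidability result on tilings. Theorem~\ref{thm:B} is proved in Section~\ref{sec:fuchsian}. It does use~\cite{ABM}, together with the solution of the Ehrenpreis conjecture~\cite{KM}. We do not know whether Theorem~\ref{thm:B} extends to all residually finite hyperbolic groups that are not virtually free.

\section{Shift spaces and bounded flows}\label{sec:flows}

Throughout, $G$ is a group with a finite symmetric generating set $S$. Its Cayley graph has edges $(g,gs)$, and $B_r$ is the ball of radius $r$ about the identity. We also call the elements of $G$ \define{sites}. All invariant measures are Borel probability measures.

\subsection{Shift spaces on groups}

For a finite set $A$, we let $G$ act on $A^G$ on the right by $(x\cdot g)(h)=x(gh)$. A \define{$G$-SFT} is a set of the form
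\[X=\{x\in A^G : (x\cdot g)|_{B_r}\in\mathcal P\text{ for all }g\in G\},\qquad \mathcal P\subset A^{B_r}.\]
In decision problems $G$ is fixed and the input is $(A,r,\mathcal P)$. Taking $\mathcal P$ as a new alphabet, one computes a conjugate \define{nearest neighbor} SFT, whose rules only restrict the pairs $(x(g),x(gs))$ with $s\in S$.

The decidable half of Theorem~\ref{thm:A} is essentially contained in~\cite{Bowen,Piantadosi}. We recall the argument.

\begin{proposition}\label{prop:free}
If $G$ is virtually free, then a $G$-SFT has an invariant measure if and only if it has a periodic point, and this condition is decidable.
\end{proposition}

\begin{proof}
Let $H$ be a free subgroup of finite index. Grouping coordinates along a transversal and recoding, we compute an $H$-SFT that is conjugate to $X$ as an $H$-space and is given by an alphabet $A'$ and a set $E_s\subset A'\times A'$ of allowed pairs for each $s$ in a basis of $H$. Consider the rational linear program asking for a probability vector $w$ on $A'$ and, for each $s$, a probability vector on $E_s$ with both marginals equal to $w$.

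An invariant measure on $X$ gives a solution. If there is a solution, then there is a rational one. Clearing denominators yields a finite $A'$-labeled set and, for each $s$, a permutation of it that respects $E_s$. This gives a point with finite $H$-orbit, and hence with finite $G$-orbit. Finally, a finite orbit carries an invariant measure.
\end{proof}

\subsection{Flows from a spectral gap}

Suppose that $G$ acts on the right on a probability space $(\Omega,\mu)$, preserving $\mu$. For a measurable set $D\subset\Omega$ define self-adjoint operators on $L^2(\mu)$ by
\[Pu(\omega)=\frac1{|S|}\sum_{s\in S}u(\omega\cdot s),\qquad P_Du=\mathbf 1_{\Omega\setminus D}\,P(\mathbf 1_{\Omega\setminus D}\,u).\]
The \define{divergence} of a family $\phi=(\phi_s)_{s\in S}$ of functions on $\Omega$ is
\[\dv\phi(\omega)=\sum_{s\in S}\bigl(\phi_s(\omega)-\phi_s(\omega\cdot s^{-1})\bigr).\]

\begin{lemma}\label{lem:flow}
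Suppose that $\|P_D\|\le1-\eta$ with $\eta>0$, and let $J\ge2/\eta$ be an integer. There are measurable functions $\phi_s\colon\Omega\to\{0,\dots,J\}$ such that $\dv\phi\ge1$ almost everywhere on $\Omega\setminus D$.
\end{lemma}

\begin{proof}
For a measurable set $E\subset\Omega\setminus D$ we have
\[\sum_{s\in S}\mu\{\omega\in E:\omega\cdot s\notin E\}=|S|\bigl(\mu(E)-\langle P_D\mathbf 1_E,\mathbf 1_E\rangle\bigr)\ge\eta|S|\mu(E).\]
Integrating over level sets, every integrable $u\ge0$ that vanishes on $D$ satisfies
\begin{equation}\label{eq:coarea}
\sum_{s\in S}\int\bigl(u(\omega)-u(\omega\cdot s)\bigr)_+\,d\mu\ge\eta|S|\int u\,d\mu.
\end{equation}

Let $\mathcal K\subset L^\infty(\Omega\setminus D)$ be the set of functions that are bounded above on $\Omega\setminus D$ by $\dv\psi$, for some measurable $\psi_s\colon\Omega\to[0,J]$. This set is convex. It is weak-$*$ closed, being the sum of a weak-$*$ compact set and the cone of nonpositive functions.

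Suppose that the constant $2|S|$ is not in $\mathcal K$. By the Hahn--Banach theorem there is an integrable $u$, vanishing on $D$, with $\sup_{k\in\mathcal K}\int uk<2|S|\int u$. As the supremum is finite, $u\ge0$. Let $\psi_s(\omega)=J$ if $u(\omega)>u(\omega\cdot s)$, and $\psi_s(\omega)=0$ otherwise. By~\eqref{eq:coarea},
\[\int u\dv\psi\,d\mu=\sum_{s\in S}\int\psi_s(\omega)\bigl(u(\omega)-u(\omega\cdot s)\bigr)d\mu\ge J\eta|S|\int u\,d\mu\ge2|S|\int u\,d\mu,\]
which is a contradiction. Thus some $\psi$ has $\dv\psi\ge2|S|$ outside $D$. Replacing $\psi_s$ by $\phi_s=\lfloor\psi_s\rfloor$ lowers the divergence by at most $|S|$.
\end{proof}

\subsection{Flows towards a random set}

A \define{$J$-flow} on $G$ is a family $y=(y_s)_{s\in S}$ of maps $G\to\{0,\dots,J\}$. We view it as a configuration over the alphabet $\{0,\dots,J\}^S$, and define $\dv y$ by the formula above. Let $\mu_p$ be the product measure on $\{0,1\}^G$ under which each coordinate equals $1$ with probability $p$. For $D\subset\{0,1\}^G$, we say that $y$ \define{drains} $\omega\in\{0,1\}^G$ into $D$ if $\dv y(g)\ge1$ for every $g$ with $\omega\cdot g\notin D$.

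The point of the next result is that $J$ does not depend on the size of the window that defines $D$.

\begin{proposition}\label{prop:drain}
Let $G$ be nonamenable and $c\in(0,1)$. There is an integer $J$ such that the following holds for every $p\in(0,1)$ and every clopen set $D\subset\{0,1\}^G$ with $\mu_p(D)\ge c$.
\begin{enumerate}
\item There is a measurable equivariant map that sends $\mu_p$-almost every $\omega$ to a $J$-flow draining $\omega$ into $D$.
\item There is $r$ such that every finite index normal subgroup $N$ with $N\cap B_{2r}=\{1\}$ fixes a pair $(\omega,y)$ in which $y$ is a $J$-flow draining $\omega$ into $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kesten's theorem~\cite{Kesten}, the norm $\rho$ of $P$ on $\ell^2(G)$ is less than $1$. Put $d=|S|+1$, so that $|B_n|\le d^n$, and put $\theta=1-(1-\rho)c$. Fix a positive integer $a$ with $d\rho^a\le\theta/2$, and set
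\[\eta=1-\theta^{1/(2a+2)},\qquad J=\lceil2/\eta\rceil.\]

(1) The orthogonal complement of the constants in $L^2(\mu_p)$ has an orthonormal basis indexed by the nonempty finite subsets of $G$, which $G$ permutes with finite stabilizers. So it embeds in a multiple of the regular representation, and $P$ has norm at most $\rho$ on it. If $u$ vanishes on $D$, the Cauchy--Schwarz inequality gives $(\int u)^2\le(1-c)\|u\|^2$, whence
\[|\langle Pu,u\rangle|\le\rho\|u\|^2+(1-\rho)\Bigl(\int u\Bigr)^2\le\theta\|u\|^2.\]
Therefore $\|P_D\|\le\theta\le1-\eta$. Take $\phi$ from Lemma~\ref{lem:flow} and let $y_s(g)=\phi_s(\omega\cdot g)$.

(2) Let $D$ depend only on the coordinates in $B_b$, and let $k$ be a large integer. The function $u_k=P_D^k\mathbf 1$ takes values in $[0,1]$, depends only on the coordinates in $B_{b+k}$, and has integral at most $\theta^k$. Put $v=P^{ak}u_k$. Then $u_{(a+1)k}\le v$ everywhere, $\int v\,d\mu_p\le\theta^k$, and $v$ depends only on the coordinates in $B_r$, where $r=b+(a+1)k$.

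We have $v(\omega)=\sum_g\pi(g)u_k(\omega\cdot g)$, where $\pi$ is the law of the simple random walk at time $ak$. Note that $\|\pi\|_2\le\rho^{ak}$. Changing the coordinate $h$ of $\omega$ changes $v$ by at most $(\pi*\mathbf 1_{B_{b+k}})(h)$, and
\[\|\pi*\mathbf 1_{B_{b+k}}\|_2\le d^{b+k}\rho^{ak}\le d^b(\theta/2)^k.\]
McDiarmid's inequality~\cite{McD} states that a function of independent variables, which changes by at most $c_h$ when the variable $h$ is altered, exceeds its mean by $\xi$ with probability at most $\exp(-2\xi^2/\sum c_h^2)$. Hence
\[\mu_p\{v>2\theta^k\}\le\exp(-2\cdot4^kd^{-2b})=:\varepsilon_k.\]
This decays doubly exponentially in $k$, while $d^{2r}$ grows exponentially. Fix $k$ such that $e\varepsilon_k(d^{2r}+1)\le1$ and $2\theta^{k/2}\le1$.

Let $N$ be as in the statement. Label the elements of $G/N$ independently, by $1$ with probability $p$ and by $0$ otherwise, and lift the labels to a configuration $\omega$ fixed by $N$. Since $B_r$ injects in $G/N$, for each coset $gN$ the event $v(\omega\cdot g)>2\theta^k$ has probability at most $\varepsilon_k$. It shares variables with at most $d^{2r}$ of the other events. By the Lov\'asz local lemma~\cite[Corollary 5.1.2]{AS}, there is an $\omega$ for which none of these events occurs.

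Now let $\Omega=G/N$ with the uniform measure, and let $D'=\{gN:\omega\cdot g\in D\}$. The matrix $P_{D'}$ is symmetric and nonnegative. The row sums of its power of exponent $(a+1)k$ are the numbers $u_{(a+1)k}(\omega\cdot g)\le2\theta^k\le\theta^{k/2}$. It follows that $\|P_{D'}\|\le\theta^{1/(2a+2)}=1-\eta$. Take $\phi$ from Lemma~\ref{lem:flow} and let $y_s(g)=\phi_s(gN)$.
\end{proof}

\section{Towers}\label{sec:towers}

In this section we define the graphs that carry the computation. We show that their local rules simulate a machine, and that finite towers fit in convex regions of $\HH$ of very general shape.

\subsection{Machines}

A \define{machine} $M$ consists of a finite set $Q$ of states, containing three distinct states $q_0,\acc,\rej$, and two maps
\[\delta\colon Q\times\ZZ/6\ZZ\to Q\setminus\{q_0\},\qquad\lambda\colon Q\times\ZZ/6\ZZ\to\{1,2,3,\tfrac12,\tfrac13\}.\]
We allow $\lambda(q,r)=\frac12$ only if $r$ is even, and $\lambda(q,r)=\frac13$ only if $3$ divides $r$. For $q\in\{\acc,\rej\}$ we require $\delta(q,r)=q$ and $\lambda(q,r)=1$. The \define{run} of $M$ starts at $(q_0,n_0)=(q_0,1)$ and is given by
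\[q_{i+1}=\delta(q_i,n_i\bmod6),\qquad n_{i+1}=\lambda(q_i,n_i\bmod6)\,n_i.\]
Every $n_i$ is a positive integer. The machine \define{accepts} if the run reaches $\acc$, it \define{rejects} if the run reaches $\rej$, and otherwise it \define{runs forever}.

These are two-counter machines, with the counters stored as the exponents of $2$ and $3$ in $n_i$. By Minsky's theorem~\cite[Chapter 14]{Minsky}, a Turing machine with empty input can be effectively converted into a machine with the same outcome. In particular the accepting machines and the rejecting machines are recursively inseparable. From now on we only use machines of this kind.

\subsection{The local rules}

Set $K=3600$. All we use about this number is that $36$ divides $K$ and that $K>2\pi\sinh7$.

We consider sets $V$ of \define{cells} equipped with a permutation $\sigma$ and a partial map $\up\colon V\to V$. The orbits of $\sigma$ are called \define{rows}. Each cell $v$ has a label from a finite set, which consists of the following data:
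\begin{itemize}
\item a state $q(v)\in Q\setminus\{\rej\}$ and a residue $r(v)\in\ZZ/6\ZZ$;
\item whether $v$ is a \define{tick} and whether $v$ is a \define{mark}, where every mark must be a tick;
\item two counters $\alpha(v)\in\ZZ/K\ZZ$ and $\beta(v)\in\ZZ/K\lambda\ZZ$, where $\lambda=\lambda(q(v),r(v))$.
\end{itemize}
Both moduli are multiples of $6$. Cells with state $q_0$ are called \define{base cells}.

\begin{definition}\label{def:tower}
Such a structure is an \define{$M$-tower} if the following rules hold at every cell $v$.
\begin{enumerate}
\item[(T1)] The cells $v$ and $\sigma v$ have the same state and residue. The difference $\alpha(\sigma v)-\alpha(v)$ is $1$ if $\sigma v$ is a tick and $0$ otherwise. The difference $\beta(\sigma v)-\beta(v)$ is $1$ if $\sigma v$ is a mark and $0$ otherwise.
\item[(T2)] If $v$ is a base cell, then it is a mark. If $v$ is a mark, then $\alpha(v)\equiv r(v)\beta(v)\pmod6$.
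\item[(T3)] If $q(v)\ne\acc$, then $\up(\sigma^kv)$ is defined for some $1\le k\le3K$. If in addition $\up(v)$ is defined, then it has state $\delta(q(v),r(v))$, and $\up(\sigma^kv)=\sigma\up(v)$ for the least such $k$.
\item[(T4)] If $q(v)\ne\acc$, then $v$ is a tick with $\alpha(v)=0$ exactly when $\up(v)$ is defined and is a tick, and $v$ is a mark with $\beta(v)=0$ exactly when $\up(v)$ is defined and is a mark.
\end{enumerate}
A tower may be empty or disconnected.
\end{definition}

Thus one tick in every $K$ survives to the next row, as do the vertices of the graphs $H_K$ of~\cite{BCT}. The cells that are not ticks are padding, which lets a row take the length that the geometry demands.

\begin{lemma}\label{lem:sound}
If some $M$-tower has a base cell, then $M$ does not reject. If some finite $M$-tower has a base cell, then $M$ accepts.
\end{lemma}

\begin{proof}
Say that a cell $v$ \emph{encodes} $(q,n)$ if it has state $q$, the indices $k\in\ZZ$ for which $\sigma^kv$ is a mark are unbounded in both directions, and for any two consecutive such indices $k<k'$ exactly $n$ indices in $(k,k']$ give ticks. A base cell encodes $(q_0,1)$.

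Suppose that $v$ encodes $(q_i,n_i)$ and that $q_i\neq\acc$. From one mark to the next, $\alpha$ grows by $n_i$ and $\beta$ grows by $1$. So (T2) gives $r(v)=n_i\bmod6$. Put $\lambda=\lambda(q_i,r(v))$. By (T3), the indices $k$ for which $\up(\sigma^kv)$ is defined form an increasing sequence $(k_j)_{j\in\ZZ}$, and $\up(\sigma^{k_j}v)=\sigma^jw$ for a cell $w$ with state $q_{i+1}$. By (T4), the marks of the sequence $(\sigma^jw)$ lie over every $(K\lambda)$-th mark of $(\sigma^kv)$. From one of these to the next we pass $K\lambda n_i=Kn_{i+1}$ ticks of the lower sequence, and exactly $n_{i+1}$ of them have $\alpha=0$. Hence $w$ encodes $(q_{i+1},n_{i+1})$.

By induction every step of the run, up to acceptance, is encoded by a cell. As no cell has state $\rej$, the machine does not reject.

Suppose that the tower is finite. By (T1), exactly a fraction $1/K$ of the ticks in the row of $v$ have $\alpha=0$. So the row of $w$ has strictly fewer ticks than the row of $v$. The induction must therefore stop, which happens only at the state $\acc$.
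\end{proof}

\subsection{Towers in convex regions}

We write $B(z,r)$ for the closed disc in $\HH$ and $U^{+r}$ for the closed $r$-neighborhood of a set $U$. If $U$ is convex then so is $U^{+r}$. The perimeter of a compact convex set is denoted by $\per(U)$.

We use two standard facts. First, if $U'\subset U$ are compact convex sets with nonempty interior, then the nearest point projection $\partial U\to\partial U'$ is $1$-Lipschitz, onto, and weakly preserves the cyclic order. In particular the perimeter is monotone. Second, applying monotonicity to $U\cap B(z,r)\subset B(z,r)$ gives
\begin{equation}\label{eq:length}
\operatorname{length}(\partial U\cap B(z,r))\le2\pi\sinh r.
\end{equation}

\begin{definition}
A \define{nest} of height $t$ is a sequence $U_0\supset\dots\supset U_t$ of compact convex subsets of $\HH$ such that $U_t$ contains a disc of radius $1$ and
\[U_{i+1}^{+1}\subset U_i\subset U_{i+1}^{+5}\qquad(0\le i<t).\]
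\end{definition}

Call $t$ \define{admissible} for $M$ if either $M$ runs forever, or $t$ is the first time at which $q_t=\acc$. A \define{truncated tower} of height $t$ is a finite labeled structure with rows numbered $0,\dots,t$, row $i$ having state $q_i$, which satisfies all the rules except possibly (T3) and (T4) in row $t$. If $q_t=\acc$, it is a tower.

\begin{proposition}\label{prop:nest}
Let $t$ be admissible for $M$ and put $W=K^{t+1}n_1\cdots n_{t+1}$. Let $(U_i)$ be a nest of height $t$ with $\per(U_0)\ge2W$. There is a truncated tower of height $t$ whose cells can be placed in $\HH$, those of row $i$ on $\partial U_i$, in such a way that:
\begin{enumerate}
\item the base cells divide $\partial U_0$ into arcs of length between $1$ and $2$;
\item the maps $\sigma$ and $\up$ move cells by a distance of at most $5$;
\item every disc of radius $1$ contains at most $9K$ cells.
\end{enumerate}
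\end{proposition}

\begin{proof}
Choose a multiple $L$ of $W$ with $\per(U_0)/2\le L\le\per(U_0)$. Let $\gamma_0\colon\RR/L\ZZ\to\partial U_0$ be a parametrization of constant speed, and let $\gamma_{i+1}$ be $\gamma_i$ followed by the projection onto $U_{i+1}$. Each $\gamma_i$ runs once around $\partial U_i$ without backtracking, and $d(\gamma_i(a),\gamma_{i+1}(a))\le5$ for all $a$.

For $a\le b\le a+L$ let $\ell_i(a,b)$ be the length of $\gamma_i|_{[a,b]}$. Then $\ell_{i+1}\le\ell_i$. Moreover,
\begin{equation}\label{eq:contract}
\ell_{i+1}(a,b)\le2\quad\Longrightarrow\quad\ell_i(a,b)<K,
\end{equation}
because in this case $\gamma_i([a,b])\subset B(\gamma_{i+1}(a),7)$ and we can apply~\eqref{eq:length}. Since $\ell_0(a,a+1)\ge1$, induction on $i$ and~\eqref{eq:contract} give
\begin{equation}\label{eq:ticks}
\ell_i(a,a+K^i)\ge1\qquad(0\le i\le t).
\end{equation}

\emph{The cells.} Let $I_0=\ZZ/L\ZZ$. Given $I_{i-1}$, let $I_i\subset I_{i-1}$ be minimal for inclusion subject to two conditions: it contains all multiples of $K^i$, and $\ell_i(a,b)\le2$ whenever $a,b$ are cyclically consecutive in it. Such a set exists because $I_{i-1}$ satisfies both conditions. We call the intervals between consecutive elements \emph{gaps}. As $\per(U_i)\ge2\pi\sinh1>6$, there are at least four gaps.

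Row $i$ consists of the pairs $(i,a)$ with $a\in I_i$, and the cell $(i,a)$ is placed at $\gamma_i(a)$. The map $\sigma$ is the cyclic successor in each row, and $\up(i,a)=(i+1,a)$ whenever $i<t$ and $a\in I_{i+1}$. Properties (1) and (2) are clear.

We claim that any three consecutive gaps of $I_i$ have total $\ell_i$-length at least $1$. If both of their inner endpoints are multiples of $K^i$, this follows from~\eqref{eq:ticks}. Otherwise $i\ge1$ and one of these endpoints is not a multiple of $K^i$. By minimality, the two gaps around it have total length greater than $2$. This proves the claim.

Each cell of row $i$ in a disc $B(z,1)$ is therefore followed by three gaps of total length at least $1$, whose images lie in $B(z,7)$. Each gap is counted at most three times, so by~\eqref{eq:length} there are at most $3K$ such cells. The curves $\partial U_i$ and $\partial U_j$ are at distance at least $|i-j|$, so at most three rows meet $B(z,1)$. This proves (3). The claim and~\eqref{eq:contract} also show that each gap of $I_{i+1}$ contains fewer than $3K$ gaps of $I_i$.

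\emph{The labels.} Give the cell $(i,a)$ the state $q_i$ and the residue $n_i\bmod6$. Declare it a tick if $K^i$ divides $a$, and a mark if $K^in_i$ divides $a$. Put
\[\alpha(i,a)=\Bigl\lfloor\frac a{K^i}\Bigr\rfloor\bmod K,\qquad\beta(i,a)=\Bigl\lfloor\frac a{K^in_i}\Bigr\rfloor\bmod\frac{Kn_{i+1}}{n_i}.\]
These labels are well defined because $K^{i+1}n_{i+1}$ divides $L$. Rule (T1) holds because $I_i$ contains every multiple of $K^i$. At a mark $a=jK^in_i$ we have $\alpha\equiv jn_i$ and $\beta\equiv j$ modulo $6$, and all cells of row $0$ are marks, so (T2) holds. For $i<t$, rule (T3) follows from the bound on the number of gaps. Finally, $(i,a)$ is a tick with $\alpha=0$ exactly when $K^{i+1}$ divides $a$, and it is a mark with $\beta=0$ exactly when $K^{i+1}n_{i+1}$ divides $a$. This is (T4).
\end{proof}

\subsection{Drawing towers in a group}\label{subsec:drawing}

Let $C$ be a positive integer. A symbol of the alphabet $A(M,C)$ consists of $C$ slots. Each slot is either empty or holds a label, a $\sigma$-pointer and possibly an $\up$-pointer. A pointer is an element of $B_C\times\{1,\dots,C\}$, and the pointer $(h,k)$ at the site $g$ designates slot $k$ of the site $gh$.

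Let $\mathfrak T(M,C)\subset A(M,C)^G$ be the set of configurations in which all pointers designate occupied slots, each occupied slot is designated by exactly one $\sigma$-pointer, and the occupied slots form an $M$-tower. All these conditions can be checked in a ball whose radius depends only on $C$. Hence $\mathfrak T(M,C)$ is an SFT, and for fixed $G$ and $C$ it can be computed from $M$.

\begin{lemma}\label{lem:drawn}
Suppose that $x\in\mathfrak T(M,C)$ has a base cell. Then $M$ does not reject. If $x$ is periodic, then $M$ accepts.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:sound}. The stabilizer of $x$ acts on the cells by left multiplication on their sites. This action preserves labels and commutes with $\sigma$ and $\up$, so the quotient is again a tower. It is finite if $x$ is periodic, and we apply Lemma~\ref{lem:sound} once more.
\end{proof}

\section{Packing towers with uniform density}\label{sec:packing}

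In this section we fix a regular map $f\colon\Lambda\to G$ and an integer $\kappa$ such that $f$ is $\kappa$-Lipschitz and at most $\kappa$-to-one. For each $z\in\HH$ we choose $[z]\in\Lambda$ at distance at most $1$ from $z$. Comparing areas gives
\begin{equation}\label{eq:net}
|\Lambda\cap B(z,r)|\le\frac{\cosh(r+\frac12)-1}{\cosh\frac12-1}\le7e^r\qquad(r\ge0).
\end{equation}
We set $C=9K\kappa$ and $c=e^{-25}/C$. Neither constant depends on a machine.

\begin{theorem}\label{thm:packing}
Let $t$ be admissible for $M$. There are $p\in(0,1)$ and a continuous equivariant map $\Phi\colon\{0,1\}^G\to A(M,C)^G$ with the following properties.
\begin{enumerate}
\item For every $\omega$, the occupied slots of $\Phi(\omega)$ form a disjoint union of truncated towers of height $t$.
\item The $\mu_p$-probability that $\Phi(\omega)$ has a base cell at the identity is at least $c$.
\item The $\mu_p$-probability that $\Phi(\omega)$ has a cell of row $t$ at the identity is at most $e^{-3t}$.
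\end{enumerate}
\end{theorem}

We first associate a nest to every nonempty set of radii, chosen from a fixed finite family, of a large disc. We then let random copies of that disc compete for space, each keeping the radii along which it meets no obstacle.

\subsection{The nest of a set of radii}

Let $W$ be as in Proposition~\ref{prop:nest}. Fix an integer $T\ge\max(t,2)$ with $2\pi\sinh T\ge2W$, put $R=5T$, and fix $o\in\HH$. The \define{depth} of a point $z$ is $h(z)=R-d(o,z)$, which may be negative. For a point $x$ of depth $0$ and $0\le j\le T$, let $x_j$ be the point of depth $5j$ on the segment $[o,x]$. Thus $x_0=x$ and $x_T=o$.

Choose a set $\mathcal L$ of points of depth $0$, called \define{leaves}, which is maximal subject to the points $x_1$, for $x\in\mathcal L$, being at mutual distances greater than $2$. The discs $B(x_1,2)$ cover the circle of radius $R-5$ about $o$, so~\eqref{eq:length} gives
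\begin{equation}\label{eq:leaves}
|\mathcal L|\ge\frac{\sinh(R-5)}{\sinh2}\ge e^{R-8}.
\end{equation}

For a nonempty set $E\subset\mathcal L$ put $\tau_i=\bigcup_{x\in E}[o,x_i]$. Define sets $U_i=U_i(E)$ by downward recursion:
\[U_T=B(o,1),\qquad U_i=\conv\bigl(U_{i+1}^{+1}\cup\tau_i\bigr)\quad(0\le i<T).\]

\begin{lemma}\label{lem:hull}
The sequence $U_0,\dots,U_t$ is a nest, and $\per(U_0)\ge2\max(W,|E|)$. Moreover, for every $i$,
\begin{equation}\label{eq:cones}
U_i\subset\bigcup_{x\in E}\ \bigcup_{l=i}^TB(x_l,2l+4).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_{i+1}\subset U_{i+1}$, the convex set $U_{i+1}^{+5}$ contains $\tau_i$, and hence it contains $U_i$. So we have a nest. The set $U_0$ contains $B(o,T)$, whence $\per(U_0)\ge2W$. It also contains the disjoint discs $B(x_1,1)$ for $x\in E$, each of area greater than $2$. By the isoperimetric inequality in $\HH$ the perimeter is at least the area, so $\per(U_0)\ge2|E|$.

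Next, let $Z$ be a compact set that is star-shaped about $o$. We claim that $\conv(Z)\subset Z^{+1}$. Working in the Klein model, we see that each point of $\conv(Z)$ lies in a triangle with vertices $o,z,z'$, where $z,z'\in Z$. It therefore lies on a segment $[z,z'']$ with $z''\in[o,z']$. Geodesic triangles in $\HH$ are $\log(1+\sqrt2)$-slim, so this segment is within distance $1$ of $[o,z]\cup[o,z'']\subset Z$. This proves the claim.

Applying it to $Z=U_{i+1}^{+1}\cup\tau_i$ gives $U_i\subset U_{i+1}^{+2}\cup\tau_i^{+1}$. By downward induction,
\[U_i\subset\bigcup_{j=i}^T\tau_j^{+(2(j-i)+1)}.\]
Every point of $[o,x_j]$ is within distance $3$ of some $x_l$ with $l\ge j$, and~\eqref{eq:cones} follows.
\end{proof}

For each nonempty $E\subset\mathcal L$ we fix a truncated tower $V(E)$, placed on this nest as in Proposition~\ref{prop:nest}, and a linear order on its cells. By Lemma~\ref{lem:hull}, $V(E)$ has at least $|E|$ base cells. We let $V(\varnothing)$ be empty.

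\subsection{Proof of Theorem~\ref{thm:packing}}

Let $p=e^{-R-16}$. Given $\omega\in\{0,1\}^G$, call $g$ a \define{center} if $\omega(g)=1$. We think of a center $g$ as claiming the site $gf(z)$ with priority $h(z)$.

A point $z\in\Lambda$ is \define{blocked} for the center $g$ if there are a center $g'\ne g$ and a point $z'\in\Lambda$ such that
\[g'f(z')=gf(z)\quad\text{and}\quad h(z')\ge h(z).\]
A leaf $x$ is \define{clear} for $g$ if no point of $\Lambda\cap\bigcup_{l=0}^TB(x_l,2l+5)$ is blocked for $g$. Let $E_g$ be the set of leaves that are clear for $g$.

\emph{Definition of $\Phi$.} For each center $g$ we take a copy of $V(E_g)$, and we store a cell placed at $z\in\HH$ in the site $gf([z])$. By~\eqref{eq:cones}, the point $[z]$ is not blocked for $g$. Hence two distinct centers never use the same site, since otherwise the point of smaller or equal depth would be blocked.

The cells stored in one site thus come from a single tower, and they lie in a union of at most $\kappa$ discs of radius $1$. By Proposition~\ref{prop:nest} there are at most $C$ of them, and we put them in the slots according to the order fixed on $V(E_g)$. Cells related by $\sigma$ or $\up$ are stored at distance at most $7\kappa\le C$, so these maps can be recorded by pointers. This defines $\Phi(\omega)$ and proves (1).

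The construction commutes with left translation of the sites, so $\Phi$ is equivariant. It only involves the finitely many points of $\Lambda$ of depth at least $-5$, so $\Phi$ is continuous.

\emph{The density of base cells.} Condition on $g$ being a center. By~\eqref{eq:net}, at most $7e^{R-h(z)}$ elements $g'$ can block a given point $z$. So $z$ is blocked for $g$ with probability at most $7e^{-16-h(z)}$. Points of $B(x_l,2l+5)$ have depth at least $3l-5$. Therefore the probability that a given leaf is not clear is at most
\[\sum_{l\ge0}7e^{2l+5}\cdot7e^{-16-(3l-5)}=49e^{-6}\sum_{l\ge0}e^{-l}<\frac12.\]

By invariance of $\mu_p$, the expected number of base cells that $g$ stores at the identity equals the expected number that the identity stores at $g^{-1}$. We sum over $g$ and use~\eqref{eq:leaves}. The expected number of base cells at the identity is then at least
\[p\cdot\mathbb E\bigl[\,|E_1|\ \big|\ \omega(1)=1\bigr]\ge\frac{p|\mathcal L|}2\ge e^{-25}.\]
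A site holds at most $C$ cells, so (2) follows.

\emph{The top row.} If a cell of row $t$ is placed at $z$, then $h([z])\ge3t-5$ by~\eqref{eq:cones}. By~\eqref{eq:net}, such a cell is stored at the identity with probability at most $7pe^{R-3t+5}\le e^{-3t}$. This proves (3).\qed

\section{The subshift \texorpdfstring{$X_M$}{XM}}\label{sec:SFT}

Let $G$ be as in Theorem~\ref{thm:C}. Take $C$ and $c$ from Section~\ref{sec:packing}, and let $J$ be the integer given by Proposition~\ref{prop:drain} for this $c$. The SFT $X_M$ has two layers.

\subsection*{Layer 1 (Towers)} This layer holds a configuration $x\in\mathfrak T(M,C)$.

\subsection*{Layer 2 (Flow)} This layer holds a $J$-flow $y$. We require that $\dv y(g)\ge1$ at every site $g$ where $x$ has no base cell.

\medskip

Since $C$ and $J$ do not depend on $M$, the SFT $X_M$ can be computed from $M$.

\begin{lemma}\label{lem:base}
Under any invariant measure on $X_M$, there is a base cell at the identity with positive probability. In particular, every periodic point of $X_M$ has a base cell.
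\end{lemma}

\begin{proof}
By invariance, $\dv y(1)$ has expectation $0$. So it is not almost surely at least $1$. For the second assertion, use the uniform measure on the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:base} and~\ref{lem:drawn}, if $X_M$ has an invariant measure then $M$ does not reject, and if $X_M$ has a periodic point then $M$ accepts. It remains to construct the measures and the periodic points.

Let $t$ be admissible for $M$, and take $p$ and $\Phi$ from Theorem~\ref{thm:packing}. The set
\[D=\{\omega:\Phi(\omega)\text{ has a base cell at the identity}\}\]
is clopen, and $\mu_p(D)\ge c$. If $y$ drains $\omega$ into $D$, then the pair $(\Phi(\omega),y)$ obeys the rule of Layer~2. Proposition~\ref{prop:drain}(1) therefore yields an invariant measure $\nu_t$ on the full shift over the alphabet of $X_M$, under which almost surely all rules hold, except possibly (T3) and (T4) at cells of row $t$.

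Suppose that $M$ accepts. Then there is no exception, and $\nu_t$ is supported on $X_M$. Take $r$ from Proposition~\ref{prop:drain}(2) and let $F=B_{2r}\setminus\{1\}$. Every finite index normal subgroup disjoint from $F$ fixes a pair $(\omega,y)$ as in that proposition, and hence it fixes the point $(\Phi(\omega),y)\in X_M$.

Suppose that $M$ runs forever. Then every $t$ is admissible. The configurations that break a rule at the identity form a clopen set, whose $\nu_t$-measure is at most $e^{-3t}$. Any weak-$*$ accumulation point of $(\nu_t)$ is invariant and gives this set measure zero. It is thus supported on $X_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The virtually free case is Proposition~\ref{prop:free}. Let $G$ be hyperbolic and not virtually free. Then $G$ is nonelementary, and so it is nonamenable. Bonk and Kleiner~\cite{BK} proved that $\HH$ embeds quasi-isometrically in every hyperbolic group that is not virtually free. The restriction of such an embedding to $\Lambda$ is a regular map, so Theorem~\ref{thm:C} applies.

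The SFT $X_M$ has an invariant measure if and only if $M$ does not reject. If $G$ is residually finite, then $X_M$ has a periodic point if and only if $M$ accepts. Neither property of $M$ is decidable.
\end{proof}

\begin{remark}\label{rem:RF}
If a group has no proper subgroup of finite index, then its periodic configurations are constant and its periodic domino problem is decidable. By~\cite{KW}, an infinite hyperbolic group of this kind exists as soon as some hyperbolic group is not residually finite. An example of the latter has been announced in~\cite{OpenAI}.
\end{remark}

\section{Closed surfaces, and proof of Theorem~\ref{thm:B}}\label{sec:fuchsian}

The SFT $X_M$ need not be empty when $M$ rejects, because the flow can escape to infinity. On a Fuchsian group we can do better, by using round discs whose base rows cut the group into finite pieces. We use the discs inscribed in the faces of a regular tessellation, a packing also considered in~\cite{Bowen}. To move it to our group we need the following result.

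\begin{theorem}[Kahn--Markovic~\cite{KM}]\label{thm:KM}
There is a constant $b_0$ with the following property. For any two torsion-free cocompact Fuchsian groups, there is a $b_0$-bi-Lipschitz homeomorphism of $\HH$ that conjugates a finite index subgroup of the first onto a finite index subgroup of the second.
\end{theorem}

The theorem in~\cite{KM} provides a $2$-quasiconformal homeomorphism between finite covers of the two surfaces. The form above follows by taking the Douady--Earle extension~\cite{DE} of its boundary map.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G_0\le G$ be a torsion-free subgroup of finite index. It is the fundamental group of a closed orientable surface of genus at least $2$. The undecidability proof of~\cite{ABM} is a many-one reduction from the halting problem, through~\cite{Kari}. So from $M$ we can compute a $G_0$-SFT that is empty if and only if $M$ rejects. Take its product with a fixed nonempty $G_0$-SFT without periodic points~\cite{CGS}, impose the same forbidden patterns on $G$, and recode. We obtain a nearest neighbor $G$-SFT $Y_M$ that has no periodic point and is empty if and only if $M$ rejects.

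Let $C$ be a large integer, to be chosen depending only on $G$. Given $x\in\mathfrak T(M,C)$, call a site \define{remote} if its distance to every base cell is greater than $C$. Let $X'_M$ be the SFT of pairs $(x,y)$ where $x\in\mathfrak T(M,C)$, and $y$ is a configuration over the alphabet of $Y_M$ that obeys the rules of $Y_M$ on every edge with two remote endpoints.

If $x$ has no base cell, then $y\in Y_M$. By Lemma~\ref{lem:drawn}, it follows that $X'_M$ is empty when $M$ rejects. It remains to show that $X'_M$ has a periodic point when $M$ accepts. Below, ``bounded'' means bounded in terms of $G$ alone.

Let $t$ be the time of acceptance. For $k\ge7$ consider the tessellation of $\HH$ by regular $k$-gons with angles $2\pi/3$. Its side length $s$ satisfies $\cosh(s/2)=\cos(\pi/k)/\sin(\pi/3)$, so $s<2$. Its inradius $\varrho$ tends to infinity with $k$. Fix $k$ such that $\varrho\ge t+1$ and $2\pi\sinh\varrho\ge2W$. In each face, the discs of radii $\varrho,\varrho-1,\dots,\varrho-t$ about the center form a nest to which Proposition~\ref{prop:nest} applies.

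Let $\Delta$ be a torsion-free cocompact Fuchsian group that preserves the tessellation. It acts freely on the faces, so we can place a tower in every face $\Delta$-equivariantly. The inscribed discs have disjoint interiors and radius at least $1$, so by comparing areas only a bounded number of them meet any disc of radius $1$. Hence every disc of radius $1$ contains a bounded number of cells. Every point on an edge of the tessellation is within distance $1$ of an inscribed circle, and so within distance $2$ of a base cell.

Fix a $G_0$-equivariant quasi-isometry $\HH\to G$, and precompose it with the homeomorphism given by Theorem~\ref{thm:KM} for $\Delta$ and $G_0$. We get a quasi-isometry $f\colon\HH\to G$ with bounded constants. It is equivariant for an isomorphism from a finite index subgroup of $\Delta$ onto a finite index subgroup $G'\le G_0$. Store each cell placed at $z$ in the site $f(z)$, choosing slots equivariantly. The number of cells per site and the lengths of the pointers are bounded. For $C$ large enough, we have thus defined a point $x\in\mathfrak T(M,C)$ fixed by $G'$.

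For each site $g$ choose $z_g\in\HH$ with $f(z_g)$ at bounded distance from $g$. If $g$ and $g'$ are adjacent, then $d(z_g,z_{g'})$ is bounded. If moreover $z_g$ and $z_{g'}$ do not lie in the interior of one face, then $z_g$ is at bounded distance from an edge, and so $g$ is at bounded distance from a base cell. Choose $C$ larger than this last bound as well. Then for each connected component of the set of remote sites, all the points $z_g$ lie in a single face. These components are therefore finite.

As $G'$ is torsion-free, it acts freely on the set of components. On one component from each orbit, let $y$ agree with a point of the nonempty SFT $Y_M$. Extend $y$ to all remote sites by $G'$-invariance, and let it be constant on the other sites. Then $(x,y)\in X'_M$ is fixed by $G'$.

An algorithm separating the empty SFTs from those with a periodic point would thus separate the rejecting machines from the accepting ones, which is impossible.
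\end{proof}

We end by translating the result into the language of tiles. An \define{octagonal tile} is a regular hyperbolic octagon with angles $\pi/4$, each of whose sides carries a color and an arrow. A \define{tiling} by a finite set of such tiles is a side-to-side tessellation of $\HH$ by images of the tiles under orientation-preserving isometries, in which colors and arrows agree on common sides.

\begin{corollary}\label{cor:tiles}
The finite sets of octagonal tiles that admit no tiling, and those that admit a tiling with cocompact symmetry group, are recursively inseparable.
\end{corollary}

\begin{proof}
The octagon is a fundamental domain for the surface group $G$ of genus $2$. Index its sides by the set $S$ of side pairings, so that the translate by $s$ lies across the side $s$. Draw arrows on the sides that are preserved by the pairings.

Let $X$ be a nearest neighbor $G$-SFT. For each symbol $a$ and each family $(a_s)_{s\in S}$ of allowed neighbors of $a$, make a tile whose side $s$ has the color $\{(a,s),(a_s,s^{-1})\}$. Adjacent tiles induce opposite orientations on their common side. So the arrows prevent a side $s$ from meeting another side $s$, and the colors then force it to meet a side $s^{-1}$.

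It follows that, up to an isometry, the tilings are exactly the decorations of the standard tessellation by points of $X$. The orientation-preserving symmetries of such a tiling form the stabilizer of the corresponding point. This group is cocompact if and only if it has finite index in $G$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\end{document}
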